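# Counting maps from curves to hypersurfaces in Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spaces of rational curves on a general hypersurface of index at least three in a Grassmannian have the expected dimension in every degree. We deduce that virtual counts of maps from a fixed curve of any genus to such a hypersurface are actual counts, once enough of the conditions are points. For nonlinear hypersurfaces of index at least four in $\mathrm{Gr}(r,n)$ with $n\ge 13$, this holds in large degree for all Schubert conditions, and a Vafa–Intriligator formula gives the actual number of maps.

**Contents.** 1. Introduction. 2. Bend-and-break in the Grassmannian. 3. Curves that move in excess. 4. Rational curves on a general hypersurface. 5. Maps in higher genus. 6. Explicit formulas.

## 1. Introduction

Fix a smooth projective complex curve $C$ of genus $g$, and let $G=\mathrm{Gr}(r,n)$ be the Grassmannian of $r$-planes in $\mathbb C^n$, with $1\le r\le n/2$. The Vafa–Intriligator formula gives the virtual number of maps $C\to G$ that satisfy Schubert conditions at fixed points [MO]. Bertram [Be] showed that in large degree this is the actual number. Ontani, Sinha and Xu [OSX] extended the formula to partial flag varieties and asked when their numbers are enumerative. Marian and Sinha [MS] found a formula of the same kind for hypersurfaces in $G$, and studied its enumerativity under assumptions on the hypersurface.

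For a homogeneous target, enumerativity rests on the group action. A hypersurface usually has no such action, and the first difficulty is to find the dimension of its spaces of curves. In this article we find this dimension, and prove enumerativity, for general hypersurfaces in almost the whole Fano range.

Let $X\subset G$ be a smooth hypersurface of degree $e$ in the Plücker embedding. Put
$$D=r(n-r),\qquad N=\dim X=D-1,\qquad \iota=n-e,$$
so that $-K_X=\mathcal O_X(\iota)$. We call $\iota$ the index. The scheme $\mathrm{Mor}_d(C,X)$ of maps of degree $d$ has expected dimension
$$E_d=\iota d+(1-g)N.$$

### 1.1. Statement of the main results

**Theorem 1.1.** *Let $X\subset \mathrm{Gr}(r,n)$ be a general hypersurface of degree $1\le e\le n-3$. For every $t\ge1$, the evaluation map $\overline{\mathcal M}_{0,1}(X,t)\to X$ is flat of relative dimension $\iota t-2$. The stack $\overline{\mathcal M}_{0,0}(X,t)$ is a reduced local complete intersection of the expected dimension $\iota t+N-3$.*

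Given distinct points $p_1,\dots,p_m\in C$, let $\mathcal G_{d,m}$ be the space of genus $g$ stable maps to $C\times X$ of degree $(1,d)$ whose $j$-th marking lies over $p_j$.

**Definition 1.2.** An *incidence problem* of degree $d$ asks for maps sending each $p_j$ into a subvariety $Y_j\subset X$, where $\sum_j\operatorname{codim}Y_j=E_d$. Each $Y_j$ is either a general point of $X$, or the intersection of $X$ with a general translate of a Schubert variety of codimension between $1$ and $N$.

The problem is *enumerative* if its scheme of solutions in $\mathcal G_{d,m}$ is finite and reduced, and consists of maps $f:C\to X$ with $H^1(f^*T_X)=0$. In that case the fixed-domain Gromov–Witten invariant $\int_{[\mathcal G_{d,m}]^{\mathrm{vir}}}\prod_j\mathrm{ev}_j^*[Y_j]$ is the number of solutions.

**Theorem 1.3.** *Let $X$ be as in Theorem 1.1, and let $(C,p_1,\dots,p_m)$ be arbitrary. An incidence problem is enumerative if $g=0$, or if at least $gD+1$ of its conditions are points.*

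Under slightly stronger hypotheses, no point conditions are needed.

**Theorem 1.4.** *Let $n\ge13$, and let $X\subset\mathrm{Gr}(r,n)$ be a general hypersurface of degree $2\le e\le n-4$. Then $\overline{\mathcal M}_{0,0}(X,t)$ is irreducible for every $t\geq 1$. Moreover, for each $g$ there is a number $d(g)$ such that the following hold for every curve $C$ of genus $g$ and every $d\ge d(g)$.*

1. *The scheme $\mathrm{Mor}_d(C,X)$ is generically smooth of pure dimension $E_d$.*
2. *Every incidence problem of degree $d$ is enumerative.*

Write $\Omega_\lambda\subset G$ for the Schubert variety whose class is the Schur polynomial $s_\lambda$ in the Chern roots of the dual tautological subbundle.

**Theorem 1.5.** *Let $X$ be as in Theorem 1.4, and let $d$ be large in terms of $g$ and $n$. Let $\lambda_1,\dots,\lambda_m$ be partitions with $0<|\lambda_j|<\iota$ and $\sum|\lambda_j|=E_d$. The number of maps $C\to X$ of degree $d$ sending each $p_j$ into a general translate of $\Omega_{\lambda_j}$ is*
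$$(-1)^{(r-1)d}\,e^{ed+1-g}\Big(1-\frac en\Big)^{g}\sum_{\boldsymbol\zeta}(\zeta_1+\dots+\zeta_r)^{ed+1-g}\,J(\boldsymbol\zeta)^{g-1}\prod_{j=1}^m s_{\lambda_j}(\boldsymbol\zeta).$$
*The sum runs over the sets $\boldsymbol\zeta=\{\zeta_1,\dots,\zeta_r\}$ of $r$ distinct $n$-th roots of unity, and*
$$J(\boldsymbol\zeta)=\frac{n^r}{\zeta_1\cdots\zeta_r\prod_{a\ne b}(\zeta_a-\zeta_b)}.$$

This expression is the virtual count of [MS]. The new assertion is that it counts maps.

**Remark 1.6.** Theorem 1.4(1) fails in index two. There the degree $d$ covers of lines form a family of dimension $E_d+g(N-1)$.

It also fails for $e=1$, $r=2$, $n$ odd and $g\ge2$. In that case $X$ contains a $\mathbb P^{n-2}$, and the maps to it form a family of dimension $E_d+(g-1)(n-3)$.

We do not claim that the bounds $\iota\ge4$ and $n\ge13$ are optimal.

### 1.2. Specializations

For $r=1$, the number in Theorem 1.5 is $(n-e)^ge^{ed+1-g}$. For $r=2$, it becomes a trigonometric sum.

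**Corollary 1.7.** *Let $X\subset \mathrm{Gr}(2,n)$ and $d$ be as in Theorem 1.5. The number of degree $d$ maps $C\to X$ sending $E_d$ given points into general Schubert divisors is*
$$\frac n2\,e^{ed+1-g}\Big(1-\frac en\Big)^g\sum_{k=1}^{n-1}(-1)^{(k+1)d}\Big(2\cos\frac{\pi k}n\Big)^{nd-2(n-2)(g-1)}\Big(\frac{n}{2\sin(\pi k/n)}\Big)^{2g-2}.$$

When all conditions are points, Theorem 1.3 says that the virtual Tevelev degrees of [BP] are enumerative as soon as $m>gD$. Thus a general hypersurface of index at least three in any Grassmannian satisfies asymptotic enumerativity in the sense of [LP, BLLRST].

### 1.3. Related work and future directions

For hypersurfaces in projective space, Theorem 1.1 and irreducibility were proved by Harris, Roth and Starr [HRS] in about half of the Fano range. Riedl and Yang [RY] proved them in index at least three. Findley [Fi] treated hypersurfaces of low degree in Grassmannians.

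Asymptotic enumerativity was proved for homogeneous spaces by Lian and Pandharipande [LP]. It was proved for general hypersurfaces of index at least three in projective space in [BLLRST], where it is also shown to fail for certain special ones. Spaces of maps in higher genus are studied for arbitrary Fano varieties in [LRT, JLR], and for hypersurfaces of low degree in projective space in [Mi].

To our knowledge, the theorems above are new for $r\ge2$, apart from the cases of low degree just mentioned. For $r=1$ we obtain a different proof of the dimension statement of [RY].

We use several ideas from this literature. The induction on the degree through boundary divisors, and the irreducibility argument, come from [HRS]. The idea of bounding the codimension of the badly behaved hypersurfaces one degree at a time comes from [RY]. The passage from dimension bounds to enumerativity follows [LP, BLLRST]. The pair of disjoint Schubert varieties in Section 2 underlies Tango's theorem on maps to Grassmannians [Ta]; see also [MOS].

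Our methods leave the following questions open.

**Problem 1.8.** Determine the dimensions of the spaces of rational curves on general hypersurfaces of index one and two in $G$.

**Problem 1.9.** Find the analogue of Theorem 1.4 for complete intersections in partial flag varieties.

### 1.4. Sketch of proof

There are two main ingredients. The first is a sharp bend-and-break theorem (Theorem 2.1): a complete family of irreducible rational curves through a point of $G$ has dimension at most $n-2$. The classical bound is $D-1$. This reduces Theorem 1.1 to the degrees $t$ with $\iota t<n$.

The second concerns the locus of pairs (equation, curve) at which the curve moves in excess. We measure its codimension in the product of the space of equations with the space of curves in $G$. The locus is stable under $GL_n$, which forces it to meet the boundary. We deduce a lower bound for its codimension that is independent of the degree (Proposition 3.3) and can be computed from lines.

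For Theorem 1.4 we also show that every component of curves of large degree through any point sweeps out $X$. We then degenerate maps from $C$ so that many such curves split off.

## 2. Bend-and-break in the Grassmannian

Write $\mathcal M_t=\overline{\mathcal M}_{0,1}(G,t)$. It is smooth of dimension $D+nt-2$, and by homogeneity the fibers of $\mathrm{ev}:\mathcal M_t\to G$ have dimension $nt-2$ [FP]. The *marked component* of a stable map is the component of the domain containing the marking. A stable map is *irreducible* if its domain is.

Fix $y=[V]\in G$. Choose Plücker coordinates $x_0,\dots,x_M$ such that only $x_0$ is nonzero at $y$. An irreducible map in $\mathrm{ev}^{-1}(y)$, with its marking at $z=\infty$, is given by polynomials $(P_0(z),\dots,P_M(z))$ with no common root. Here $P_0$ is monic of degree $t$, and $\deg P_k<t$ for $k\ge1$.

### 2.1. Complete families of irreducible curves

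**Theorem 2.1.** *A closed substack $\Sigma\subset\mathrm{ev}^{-1}(y)$ consisting of irreducible maps has dimension at most $n-2$.*

Equality holds for the family of all lines through $y$.

*Proof.* We may assume that $\Sigma$ is irreducible. A unique translation of $z$ makes the coefficient of $z^{t-1}$ in $P_0$ vanish. The tuples normalized in this way form an affine space with origin $(z^t,0,\dots,0)$. Rescaling $z$ acts on it with weight $j>0$ on the coefficients of $z^{t-j}$.

So $\Sigma$ maps injectively on points to a weighted projective space $\mathbf P$, with closed image. Let $\widehat\Sigma$ be the cone over this image, with the origin removed. It has dimension $\dim\Sigma+1$, and its points are parametrized maps.

Pick $f\in\widehat\Sigma$ and two values $[V_1],[V_2]$ of $f$ such that $V,V_1,V_2$ are distinct. Choose $u\in V_1\setminus(V\cup V_2)$. Choose a linear form $\varphi$ that vanishes on $V_2$, but vanishes neither on $u$ nor on $V$. The smooth subvarieties
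$$A=\{W: u\in W\},\qquad A'=\{W: W\subset\ker\varphi\}$$
of $G$ are disjoint, avoid $y$, and have codimensions $n-r$ and $r$. The incidence scheme
$$I=\{(f,z_1,z_2)\in\widehat\Sigma\times\mathbb C^2: f(z_1)\in A,\ f(z_2)\in A'\}$$
is nonempty by construction. Hence $\dim I\ge\dim\Sigma+3-n$.

Since $f(\infty)=y$, the scheme $I$ is closed in $\widehat\Sigma\times\mathbb P^1\times\mathbb P^1$. It is therefore finite over $\widehat\Sigma$, and $I/\mathbb C^*$ is finite over $\mathbf P$. The function $z_1-z_2$ has weight one. It has no zero on $I$, because $A\cap A'=\emptyset$. A power of it trivializes an ample line bundle on the projective scheme $I/\mathbb C^*$. Thus $\dim I=1$, and $\dim\Sigma\le n-2$. ∎

### 2.2. Breaking by the group action

An irreducible pointed map is a *polynomial cover* if it covers a line and is totally ramified at the marking. The polynomial covers of degree $t$ of a fixed pointed line form a family of dimension $t-1$.

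**Lemma 2.2.** *Let $f\in\mathcal M_t$ be irreducible. The closure of its $GL_n$-orbit contains a stable map whose marked component covers a line. If $f$ is not a polynomial cover, this stable map can be taken to be reducible.*

*Proof.* Let $y=f(\infty)=[V]$, and write $\mathbb C^n=V\oplus V'$. In the chart $\mathrm{Hom}(V,V')$ we have
$$f(z)=Az^{-l}+O(z^{-l-1}),\qquad A\ne0.$$
Choose a one-parameter subgroup $\rho$ of $GL(V)\times GL(V')$ that acts on the chart with nonnegative weights, such that $A_1=\lim_{s\to0}\rho(s)A$ has rank one. Such a $\rho$ exists, as one sees by diagonalizing $A$.

The maps $s^{-l}\rho(s)f(z/s)$ lie in the orbit of $f$, and they converge near $z=\infty$ to $A_1z^{-l}$. So the marked component of their stable limit is an $l$-fold cover of a line. If $l<t$, the limit is reducible.

Finally, $\deg P_k\le t-l$ for all $k\ge1$. Hence $l\le t$, and $l=t$ forces $f$ to be a polynomial cover. ∎

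## 3. Curves that move in excess

From now on $1\le e\le n-3$. Let $S$ be the vector space of forms of degree $e$ in the Plücker coordinates. For $F\in S$, possibly zero, put $X_F=G\cap\{F=0\}$. Its singular locus is defined by $F=dF=0$.

### 3.1. The excess locus

For $x\in X_F$, let $\Phi_t(F,x)\subset\mathcal M_t$ be the set of maps into $X_F$ that send the marking to $x$. Its expected dimension is $\iota t-2$ at a smooth point, and one more at a singular point. The following device treats both cases together.

Call a line $\ell\subset T^*_xG$ *admissible* if it contains $dF_x$. Let
$$W_t(F,x,\ell)\subset\Phi_t(F,x)$$
be the set of maps whose derivative at the marking is killed by $\ell$. This is one equation, and it holds automatically if $x$ is a smooth point.

**Definition 3.1.** The *excess locus* $B_t\subset S\times\mathcal M_t$ is the set of pairs $(F,f)$ such that $f\in W_t(F,x,\ell)$ and
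$$\dim_fW_t(F,x,\ell)\ge\iota t-1$$
for $x=\mathrm{ev}(f)$ and some admissible $\ell$.

The set $B_t$ is closed, because fiber dimension is upper semicontinuous and $\ell$ varies in a projective space. It is stable under $GL_n$ and under scaling $F$.

At a singular point we can always choose an $\ell$ that kills the derivative of $f$. So if $f\in\Phi_t(F,x)$ and $(F,f)\notin B_t$, then
$$\dim_f\Phi_t(F,x)\le\begin{cases}\iota t-2&\text{if }x\text{ is smooth,}\\ \iota t-1&\text{if }x\text{ is singular.}\end{cases}\tag{1}$$

For $1\le s<t$, consider the gluing map
$$\overline{\mathcal M}_{0,2}(G,s)\times_G\mathcal M_{t-s}\longrightarrow\mathcal M_t,\qquad (f',f'')\mapsto f'\cup f''.$$
It is unramified, and is étale locally the inclusion of a Cartier divisor.

Let $\Delta$ be the disjoint union over $s$ of the open subsets on which the two markings of $f'$ lie on the same component $C_0$, and $C_0$ is not contracted. The image of $\Delta$ consists of the reducible maps whose marked component is not contracted. Let $\bar f'\in\mathcal M_s$ be obtained from $f'$ by forgetting the gluing point.

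Let $Z\subset S\times\Delta$ be the set on which at least one of the following holds:
$$(F,\bar f')\in B_s,\qquad (F,f'')\in B_{t-s},\qquad f'(C_0)\subset\operatorname{Sing}X_F .$$

**Lemma 3.2.** *If the preimage of $W_t(F,x,\ell)$ in $\Delta$ has dimension at least $\iota t-2$ at $(f',f'')$, then $(F,f',f'')\in Z$.*

*Proof.* Otherwise all three conditions fail in a neighborhood of $(f',f'')$. There $\bar f'$ varies in $W_s(F,x,\ell)$, so in dimension at most $\iota s-2$. Fix $\bar f'$.

If the gluing point maps to a smooth point of $X_F$, it contributes one parameter. By (1), $f''$ then contributes at most $\iota(t-s)-2$.

If it maps to a singular point, it has only finitely many possible positions on $C_0$. By (1), $f''$ then contributes at most $\iota(t-s)-1$.

In both cases the total is at most $\iota t-3$. ∎

### 3.2. A bound independent of the degree

Let $\theta$ be the minimum of $eD+1$ and the codimension of $B_1$ in $S\times\mathcal M_1$.

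**Proposition 3.3.** *For every $t$, the sets $B_t\subset S\times\mathcal M_t$ and $Z\subset S\times\Delta$ have codimension at least $\theta$.*

*Proof.* We first show that being singular along a given rational curve imposes at least $eD+1$ linear conditions on $F$. By Lemma 2.2 the curve specializes to one containing a line $L$. By semicontinuity it is enough to treat $L$.

Containing $L$ imposes $e+1$ conditions. Choose linear forms $w_1,\dots,w_{D-1}$ that vanish on $L$ and generate its conormal bundle in $G$ at some point. Consider the forms $\sum w_kA_k$, where each $A_k$ has degree $e-1$ in two coordinates of $L$. They form a space of dimension $e(D-1)$, and no nonzero member is singular along $L$. This gives $e+1+e(D-1)=eD+1$ conditions.

We now argue by induction on $t$. The case $t=1$ holds by definition. For $t\geq 2$, the maps from $\Delta$ to $\mathcal M_s$ and to $\mathcal M_{t-s}$ have fibers of the expected dimension, by homogeneity. So the bound for $Z$ follows from the inductive hypothesis and the count above.

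Let $\mathcal J$ be a component of $B_t$, and let $(F,f)$ be a general point of it. Some $W_t(F,x,\ell)$ has a component $R\ni f$ of dimension at least $\iota t-1$. Since $\{F\}\times R\subset B_t$ and the point is general, we have $\{F\}\times R\subset\mathcal J$. Hence the members of $R$ near $f$ fall under the same case below as $f$.

*Case 1: the marked component of $f$ is contracted.* It carries $j\ge2$ branches, of degrees $s_1,\dots,s_j$, and has $j-2$ moduli. If no branch lay in an excess locus, then (1) would give
$$\dim R\le j-2+\sum_k(\iota s_k-1)=\iota t-2.$$
So some branch lies in $B_{s_k}$. The other data vary in dimension at most $\dim\mathcal M_t-\dim\mathcal M_{s_k}$. By induction, $\operatorname{codim}\mathcal J\ge\theta$.

*Case 2: $f$ is a polynomial cover.* The underlying pointed lines vary in dimension at least
$$\iota t-1-(t-1)\ge\iota.$$
By (1) they lie in $B_1$. Again $\operatorname{codim}\mathcal J\ge\theta$.

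*Case 3: all other $f$.* The closed set $\mathcal J$ is stable under $GL_n$ and under scaling $F$. So it contains $(0,f_0)$ for every $f_0$ in the orbit closure of $f$. Either $f$ lies in the image of $\Delta$, or Lemma 2.2 gives such an $f_0$ that does.

Thus the preimage $\mathcal J'$ of $\mathcal J$ in $S\times\Delta$ is nonempty, and $\dim\mathcal J'\ge\dim\mathcal J-1$. At each point of $\mathcal J'$, passing to $\Delta$ lowers the local dimension of $W_t$ by at most one. Lemma 3.2 therefore gives $\mathcal J'\subset Z$. Hence $\operatorname{codim}\mathcal J\ge\theta$. ∎

### 3.3. Lines

The lines through $x\in G$ are parametrized by the Segre variety
$$\Lambda=\mathbb P^{r-1}\times\mathbb P^{n-r-1}\subset\mathbb P(T_xG),$$
which has dimension $n-2$. In coordinates centered at $x$, write $F=\sum_jx_0^{e-j}F_j$ with $F_j$ of degree $j$ in $x_1,\dots,x_M$. The $F_j$ restrict to arbitrary independent forms on $\mathbb P(T_xG)$, and
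$$W_1(F,x,\ell)=\Lambda\cap\{\ell=F_2=\dots=F_e=0\}.$$

Let $h_\Gamma$ be the Hilbert function of a projective variety $\Gamma$. A general linear projection shows that
$$h_\Gamma(j)\ge\binom{\dim\Gamma+j}{j}.$$
Projecting to $\mathbb P^3$ shows that $h_\Gamma(j)\ge(j+1)^2$ for an irreducible surface other than a plane.

**Lemma 3.4.**

1. *We have $\theta\ge D+et$ for $1\le t\le(n-1)/\iota$.*
2. *If $n\ge13$ and $\iota\ge4$, then $\theta\ge2D+et$ for $2\le t\le n/\iota$.*

*Proof.* We first check the number $eD+1$, using $D\ge n-1$. In (1), either $e=t=1$, or $(e-1)D\ge eD/2\ge et$. In (2) we have $e\ge n/2$, so $(e-2)D\ge eD/2\ge et$.

To bound $B_1$, fix a pointed line $(x,v)$ with $v\in\Lambda$. We count the conditions on $F$, allowing for the choice of $\ell$. The requirements $F_0=0$, $F_1|_{T_xG}\in\ell$ and $\ell(v)=0$ amount to two conditions.

Excess at $v$ means that there is a first index $j$, with $2\le j\le e$, such that $F_j$ vanishes on a component $\Gamma\ni v$ of
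$$\Lambda\cap\{\ell=F_2=\dots=F_{j-1}=0\}.$$
This component has dimension $n-1-j$, and it imposes $h=h_\Gamma(j)$ conditions on $F_j$. Each of the other $e-2$ forms vanishes at $v$. So this part of $B_1$ has codimension at least $e+h$.

It therefore suffices to prove
$$h-D\ge\tfrac13(n-3)(n-4)\ \text{ for (1)},\qquad h-2D\ge\tfrac14(n-4)^2\ \text{ for (2)},\tag{2}$$
since the right-hand sides bound $e(t-1)$. If $n=5$, then $t=1$ and it is enough to have $h\ge D$.

*The case $j=2$.* Here $n\ge5$. If $r=1$, then $\Gamma=\mathbb P^{n-3}$. If $r\ge2$, then $\Gamma$ is a divisor of type $(1,0)$, $(0,1)$ or $(1,1)$, and the first type gives the smallest $h$. We obtain the following lower bounds.

| | $h$ | $h-D$ | $h-2D$ |
|---|---|---|---|
| $r=1$ | $\binom{n-1}2$ | $\frac12(n-1)(n-4)$ | $\frac12(n-1)(n-6)$ |
| $r=2$ | $\binom{n-1}2$ | $\frac12(n-2)(n-5)$ | $\frac12(n-2)(n-9)$ |
| $r\ge3$ | $\binom r2\binom{n-r+1}2$ | $\frac34(n-2)(n-3)$ | $\frac34(n-3)(n-6)$ |

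For the last row we used $h\ge D(n-r+1)/2$ and $D\ge3(n-3)$. These bounds give the first inequality of (2) for $n\ge6$, the second for $n\ge13$, and $h\ge D$ for $n=5$.

*The case $3\le j\le n-4$.* Here $n\ge7$ and $h\ge\binom{n-1}j\ge\binom{n-1}3$. Both inequalities follow from $D\le n^2/4$.

*The case $j=e=n-3\ge3$.* This occurs only in (1), and $\Gamma$ is a surface. If it is not a plane, then $h\ge(n-2)^2$, which is enough.

If $\Gamma$ is a plane, we count differently. All the $F_k$ vanish on $\Gamma$, so $F$ vanishes on the $\mathbb P^3$ spanned by $x$ and $\Gamma$. The planes in $\Lambda$ through $v$ vary in dimension at most $2(n-4)$. For $n\ge6$, the codimension is therefore at least
$$\binom n3-2(n-4)\ge\frac{n^2}4+\frac{(n-1)(n-3)}3\ge D+et.\qquad ∎$$

## 4. Rational curves on a general hypersurface

Let $X=X_F$ with $F$ general, and write $\Phi_t(x)=\Phi_t(F,x)$.

### 4.1. Proof of Theorem 1.1

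We claim that $\dim\Phi_t(x)\le\iota t-2$ for all $t$ and all $x\in X$.

Suppose first that $\iota t\le n-1$. If the claim failed for general $F$, then $B_t$ would dominate $S$ with fibers of dimension at least $\iota t-1$. Its codimension would be at most
$$(D+nt-2)-(\iota t-1)=D+et-1.$$
This contradicts Proposition 3.3 and Lemma 3.4(1). Only finitely many $t$ are involved, so the claim holds in these degrees for $F$ in a dense open set.

For $\iota t\ge n$ we use induction. The reducible members of $\Phi_t(x)$ vary in dimension at most
$$\max_s\,\big((\iota s-1)+(\iota(t-s)-2)\big)=\iota t-3.$$
A component of dimension at least $\iota t-1\ge n-1$ would meet the boundary, by Theorem 2.1. It would do so in dimension at least $\iota t-2$, which is impossible. This proves the claim.

The stack $\overline{\mathcal M}_{0,1}(X,t)$ is the zero locus in $\mathcal M_t$ of a section of a vector bundle of rank $et+1$. By the claim it has the expected dimension, so it is a local complete intersection. The evaluation map is then flat, since its source is Cohen–Macaulay, its target is smooth, and its fibers have the expected dimension.

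Every component dominates $X$, and by the bound on the boundary its general member is irreducible. This member is therefore free, and is a smooth point. Hence the stack is reduced. The same statements follow for $\overline{\mathcal M}_{0,0}(X,t)$, over which it is the universal curve. ∎

### 4.2. Every component breaks

In the rest of this section, $n\ge13$ and $2\le e\le n-4$.

**Proposition 4.1.** *For general $X$, every $t\ge2$ and every $x\in X$, each component of $\Phi_t(x)$ contains a reducible map.*

*Proof.* For $\iota t>n$ this follows from Theorem 2.1. Let $\iota t\le n$, and suppose that the statement fails for general $F$.

Consider the tuples $(F,x,\ell,f)$ such that $X_F$ satisfies Theorem 1.1, $\ell=\mathbb C\,dF_x$, and $f$ lies on a component of $\Phi_t(F,x)$ with no reducible member. They form a constructible set, stable under $GL_n$ and under scaling $F$.

Take its closure in the space of all tuples with $\ell$ admissible and $f\in W_t(F,x,\ell)$. Let $\mathcal K$ be a component of the closure that dominates $S$, and let $U$ be its image in the space of triples $(F,x,\ell)$. A general fiber of $\mathcal K\to U$ is a union of components of $\Phi_t(F,x)$ with no reducible member. In particular
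$$\dim\mathcal K=\dim U+\iota t-2\ge\dim S+\iota t-2.$$

Polynomial covers in $\Phi_t(F,x)$ vary in dimension $\iota+t-3<\iota t-2$. So a general member of $\mathcal K$ is not a polynomial cover. As in Case 3 of Proposition 3.3, the locus $\mathcal K'$ of points of $\mathcal K$ lifted to $\Delta$ is nonempty. Each of its components has dimension at least $\dim\mathcal K-1$.

The set $\mathcal K'$ does not dominate $U$. So its fibers over $U$ have dimension at least $\iota t-2$ at every point. By Lemma 3.2, forgetting $\ell$ maps $\mathcal K'$ into $Z$, with fibers of dimension at most $D-1$. Hence
$$\dim Z\ge\dim S+\iota t-2-D,\qquad\text{so}\qquad\operatorname{codim}Z\le2D+et-1.$$
This contradicts Proposition 3.3 and Lemma 3.4(2). ∎

**Corollary 4.2.** *For general $X$, the stack $\overline{\mathcal M}_{0,0}(X,t)$ is irreducible for all $t\geq1$.*

*Proof.* By flatness it suffices to show that $\Phi_t(x)$ is irreducible for general $x$. The space $\Phi_1(x)$ is a smooth complete intersection of ample divisors in $\Lambda$, and has positive dimension. So it is irreducible.

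Let $t\ge2$. By induction and flatness, the boundary divisor of $\Phi_t(x)$ of each type $(s,t-s)$ is irreducible. By Proposition 4.1, every component of $\Phi_t(x)$ contains one of these divisors.

A general chain of $t$ lines starting at $x$ lies in all of these divisors. Its lines are free, so it is a smooth point of $\Phi_t(x)$. Hence there is only one component. ∎

### 4.3. Curves of large degree sweep out the hypersurface

**Lemma 4.3.** *Let $X$ be general, and let $Y\subsetneq X$ be closed and irreducible. For general $y\in Y$, no component of $\Phi_1(y)$ consists of lines contained in $Y$.*

*Proof.* Suppose that such components exist, and put $k=\dim Y\ge\iota-1$. View $dF_y$ as an $r\times(n-r)$ matrix.

Assume first that $r=1$, or that $dF_y$ has rank at least two for general $y\in Y$. Then $\Lambda\cap\mathbb P(T_yX)$ is irreducible and spans $\mathbb P(T_yX)$. So for every hyperplane $H\subset T_yX$, the section $\Lambda\cap\mathbb P(H)$ has pure dimension $n-4$.

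If $H\supset T_yY$, the forms $F_2,\dots,F_e$ do not cut this section properly, because it contains a component of $\Phi_1(y)$. For fixed $y$, $F_1$ and $H$, this failure is a condition on $F_2,\dots,F_e$ of codimension at least
$$\min_{2\le j\le n-4}\binom{n-2}j=\binom{n-2}2>N.$$
The pairs $(y,H)$ vary in dimension $2N-1$. So on a general $X$ the failing pairs vary in dimension less than $N-1$. But $Y$ gives a family of failing pairs of dimension $k+(N-k-1)=N-1$, a contradiction.

Assume now that $r\ge2$ and that $dF$ has rank one along $Y$. The variety $Y$ contains a family of lines of dimension at least $k+\iota-3\ge2\iota-4$.

Fix a line $L\subset G$ and two points on it. Since $e\ge2$, the forms vanishing on $L$ surject onto the sum of the conormal spaces of $L$ at the two points. In each conormal space, the matrices of rank at most one have dimension $n-2$, hence codimension $D-n+1$.

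The lines in $G$ vary in dimension $D+n-3$. So on a general $X$, the lines along which $dF$ has rank one vary in dimension at most
$$(D+n-3)-(e+1)-2(D-n+1)=\iota+2n-6-D\le\iota-2.$$
Here we used $D\ge2n-4$. Since $\iota-2<2\iota-4$, this is again a contradiction. ∎

**Proposition 4.4.** *Let $X$ be general and $t\ge2^{N-1}$. For every $x\in X$, the curves in each component of $\Phi_t(x)$ sweep out $X$.*

*Proof.* For closed irreducible $Y\subset X$, a *full family over $Y$* is a component $\Sigma$ of $\mathrm{ev}^{-1}(Y)\subset\overline{\mathcal M}_{0,1}(X,t)$. By flatness it dominates $Y$, and its general fiber is a union of components of $\Phi_t(y)$. Its general member is irreducible, so the union $Y(\Sigma)\supset Y$ of its curves is irreducible.

If $t\ge2$, Proposition 4.1 shows that $\Sigma$ contains a component of a boundary divisor of $\mathrm{ev}^{-1}(Y)$. By flatness, this component is glued from a full family $\Sigma'$ over $Y$ and a full family $\Sigma''$ over $Y(\Sigma')$. Their degrees are positive and add up to $t$, and
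$$Y\subset Y(\Sigma')\subset Y(\Sigma'')\subset Y(\Sigma).$$

We show by induction on $k$ that
$$t\ge2^{k-1}\quad\Longrightarrow\quad\dim Y(\Sigma)\ge\min(N,\dim Y+k).$$
For $k=1$, replace $\Sigma$ by $\Sigma'$ repeatedly until $t=1$, and apply Lemma 4.3. For $k\ge2$, one of $\Sigma'$ and $\Sigma''$ has degree at least $2^{k-2}$. Apply the case $k-1$ to that family and the case $k=1$ to the other.

The proposition is the case $Y=\{x\}$, $k=N$. ∎

## 5. Maps in higher genus

Let $X$ be as in Theorem 1.1. A point of $\mathcal G_{d,m}$ consists of a map $f_0:C\to X$, called the *spine*, with rational trees attached at distinct points of $C$. Each tree has positive degree.

### 5.1. Dimension estimates

For a fixed spine, a tree of degree $s$ varies in dimension at most $\iota s-1$. Indeed, a tree over an unmarked point has one parameter for the point and $\iota s-2$ for the map. A tree over $p_j$ carries the marking, so it is a two-pointed map with one value prescribed.

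Consider a family with $b$ trees, whose spines have degree $d_0$ and vary in dimension $\delta$. By the above, its dimension is at most
$$\delta+\iota(d-d_0)-b.\tag{3}$$

**Lemma 5.1.** *For all $d\ge0$ we have $\dim\mathrm{Mor}_d(C,X)\le\iota d+N=E_d+gN$.*

*Proof.* We show by induction that the maps with $f(p)=x$ vary in dimension at most $\iota d$, for any $p\in C$ and $x\in X$. This is clear for $d=0$.

By the rigidity lemma, a positive-dimensional family of such maps is not complete. So its closure in $\mathcal G_{d,1}$ meets the boundary in codimension one.

Consider a boundary point. If there is a tree over $p$, it varies in dimension at most $\iota s-1$ with its marking at $x$, and it determines the value of the spine at $p$. Otherwise that value is $x$. By induction, the boundary therefore has dimension at most $\iota d-1$. ∎

**Lemma 5.2.** *Let $f:C\to X$ be a map, and let $P\subset C$ consist of $g+1$ distinct points. If $H^0(f^*T_X)\to f^*T_X|_P$ is surjective, then $H^1(f^*T_X)=0$.*

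*Proof.* The hypothesis gives $H^1(f^*T_X(-P))\cong H^1(f^*T_X)$. By Serre duality, the bundles $\mathcal H=f^*\Omega_X\otimes K_C$ and $\mathcal H(P)$ have the same sections.

Suppose that $\mathcal H$ has a nonzero section, and let $L\subset\mathcal H$ be the line subbundle it generates. Then $h^0(L(P))=h^0(L)$, so $h^1(L)\ge g+1$. But $L$ is effective, so $h^1(L)\le g$. ∎

By generic smoothness, Lemma 5.2 applies to every map that sends $g+1$ given points of $C$ to general points of $X$.

We will also use Kleiman's theorem [Kl] in the following form. On each of finitely many families fixed in advance, any subset of the conditions $Y_j$ cuts out either the empty set or a subset of the expected codimension. On a smooth family, a zero-dimensional intersection is reduced. For the point conditions, these statements follow from generic smoothness.

### 5.2. Proof of Theorem 1.3

By (3) and Lemma 5.1, the maps with $b$ trees vary in dimension at most $E_d+gN-b$. So every solution has
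$$b\le gN.\tag{4}$$

If $g=0$, then $b=0$. By Theorem 1.1, the obstructed maps vary in dimension less than $E_d$, so none of them is a solution.

Suppose instead that at least $gD+1=gN+g+1$ of the conditions are points. By (4), the spine of a solution passes through at least $g+1$ of these points. It is therefore unobstructed, by Lemma 5.2. By (3), maps with an unobstructed spine and $b$ trees vary in dimension at most $E_d-b$. Hence $b=0$.

In both cases the solutions lie in the unobstructed locus of $\mathrm{Mor}_d(C,X)$, which is smooth of dimension $E_d$. They therefore form a finite reduced scheme. ∎

### 5.3. Proof of Theorem 1.4

Irreducibility is Corollary 4.2.

*Proof of (1).* Let $\mathcal R$ be a component of $\mathrm{Mor}_d(C,X)$, so that $\dim\mathcal R\ge E_d$. Put
$$a=gN+g+1,\qquad s_0=2^{N-1},\qquad K=\binom nr,$$
and assume $E_d-g\ge Kas_0$. We will show that the evaluation map
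$$\mathcal R\times C^{g+1}\longrightarrow(C\times X)^{g+1}\tag{5}$$
is dominant. Then $\mathcal R$ dominates $X^{g+1}$ by evaluation at $g+1$ general points of $C$. By Lemma 5.2, its general member is unobstructed, which proves (1).

For some line bundle $L$, the maps in $\mathcal R$ with $f^*\mathcal O(1)\cong L$ form a subset of $\mathbb P(H^0(L)^{\oplus K})$ of dimension at least $E_d-g$. Fix distinct points $q_1,\dots,q_a\in C$. The tuples of sections vanishing on $s_0(q_1+\dots+q_a)$ form a linear subspace of codimension at most $Kas_0$. The closure of our subset meets this subspace.

A base point of multiplicity $s$ gives a tree of degree $s$ in the stable limit. So the closure $\overline{\mathcal R}\subset\mathcal G_{d,0}$ contains a map with a tree of degree at least $s_0$ over each $q_j$.

Preserving the $a$ nodes that join these trees to the spine imposes at most $a$ conditions. We obtain an irreducible family $\mathcal R'\subset\overline{\mathcal R}$ of dimension at least $E_d-a$. Its general member has $b\ge a$ trees, and at least $a$ of them have degree at least $s_0$. After a finite base change we may number the trees.

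Let $s_j$ be the degree of the $j$-th tree. Let $\delta_j\le\iota s_j-1$ be the dimension in which this tree and its point of attachment vary, when the spine and the earlier trees are fixed and general. By Lemma 5.1,
$$\sum_{j=1}^b(\iota s_j-1-\delta_j)\le(\iota d+N-b)-(E_d-a)\le gN.$$
So at least $g+1$ trees of degree at least $s_0$ have $\delta_j=\iota s_j-1$.

For such a tree, with the earlier data fixed, the point of attachment $q$ moves over a dense subset of $C$. For general $q$, the tree fills a dense subset of a component of $\Phi_{s_j}(f_0(q))$. By Proposition 4.4, it therefore sweeps out a dense subset of $C\times X$.

Choose successively one point on each of these $g+1$ trees. The resulting tuples are dense in $(C\times X)^{g+1}$. They lie in the closure of the image of (5), so (5) is dominant.

*Proof of (2).* An incidence problem has $m\ge E_d/N$ conditions. By (4), the spine of a solution satisfies at least $m-gN$ of them. Lemma 5.1 then shows that its degree $d_0$ satisfies
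$$\iota d_0+N\ge E_d/N-gN.$$
For large $d$, part (1) therefore applies in degree $d_0$.

By (3), the maps with such a spine and $b$ trees vary in dimension at most $E_d-b$. So $b=0$. By (1), the obstructed maps vary in dimension less than $E_d$. The solutions are thus unobstructed, and form a finite reduced scheme. All the bounds used depend only on $g$ and $n$. ∎

## 6. Explicit formulas

Let $\mathsf{Quot}_d$ parametrize subsheaves of $\mathcal O_C^{\oplus n}$ of rank $r$ and degree $-d$. Let $\mathcal E$ be the universal subsheaf, and let $\pi$ be the projection along $C$. Put $a_i=c_i(\mathcal E^\vee_{|p})$. For $ed>2g-2$, the sheaf
$$\mathcal V=\pi_*\big((\det\mathcal E^\vee)^{\otimes e}\big)$$
is locally free of rank $ed+1-g$, and the equation of $X$ defines a section of it.

### 6.1. The virtual count

We use two known formulas. The first is the Vafa–Intriligator formula ([MO]; see also [OSX, §1.2]). For a polynomial $Q$ in the $a_i$ of degree $nd+(1-g)D$, viewed as a symmetric polynomial in the Chern roots,
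$$\int_{[\mathsf{Quot}_d]^{\mathrm{vir}}}Q=(-1)^{(r-1)d}\sum_{\boldsymbol\zeta}Q(\boldsymbol\zeta)\,J(\boldsymbol\zeta)^{g-1}.\tag{6}$$

The second is the formula of Marian and Sinha [MS]. For large $d$ and $Q$ of degree $E_d$,
$$\int_{[\mathsf{Quot}_d]^{\mathrm{vir}}}c_{\mathrm{top}}(\mathcal V)\,Q=e^{ed+1-g}\Big(1-\frac en\Big)^g\int_{[\mathsf{Quot}_d]^{\mathrm{vir}}}a_1^{ed+1-g}\,Q.\tag{7}$$

We recall why (7) holds. Let $\Theta$ be the pullback of the theta class under the determinant map. Grothendieck–Riemann–Roch gives
$$c_{\mathrm{top}}(\mathcal V)=(ea_1)^{ed+1-g}\exp(-e\Theta/a_1).$$
By [MO], the class $\Theta^k/k!$ may be replaced in the integral by $\binom gk(a_1/n)^k$.

### 6.2. Proof of Theorem 1.5

The rank conditions defining $\Omega_\lambda$ make sense for any linear map $\mathbb C^r\to\mathbb C^n$. They define a cycle of class $s_\lambda$ on the smooth stack $[\mathrm{Hom}(\mathbb C^r,\mathbb C^n)/GL_r]$. Pull back these cycles by the maps $\mathcal E_{|p_j}\to\mathbb C^n$, using general flags.

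The left side of (7), with $Q=\prod s_{\lambda_j}$, then localizes to the locus where these conditions hold and the section of $\mathcal V$ vanishes.

Take a point of this locus whose quotient has torsion of length $b$. Its saturation is a map $f_0\in\mathrm{Mor}_{d-b}(C,X)$. This map satisfies all but at most $b$ of the conditions. Since $|\lambda_j|\le\iota-1$, those that it satisfies have total codimension at least
$$E_d-b(\iota-1)=E_{d-b}+b.$$
By Kleiman's theorem and Lemma 5.1, we get $b\le gN$. For large $d$, Theorem 1.4(1) then applies in degree $d-b$ and forces $b=0$.

So the locus is the set of solutions in $\mathrm{Mor}_d(C,X)$. By Theorem 1.4(2) it is finite and reduced, and $H^1(f^*T_X)=0$ at each of its points. Since $H^1(f^*\mathcal O(e))=0$, the normal bundle sequence gives $H^1(f^*T_G)=0$.

Thus $\mathsf{Quot}_d$ is smooth of the expected dimension near each solution, and each solution contributes $1$ to the left side of (7). Combining (6) and (7) gives the formula. ∎

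### 6.3. Proof of Corollary 1.7

Write an ordered pair of distinct $n$-th roots of unity as
$$\big(w\exp(-\pi ik/n),\ w\exp(\pi ik/n)\big),\qquad 1\le k\le n-1,\quad w^n=(-1)^k.$$
Then
$$\zeta_1+\zeta_2=2w\cos\frac{\pi k}n,\qquad J=\frac{n^2}{4w^4\sin^2(\pi k/n)}.$$
In Theorem 1.5, the total exponent of $\zeta_1+\zeta_2$ is $nd-2(n-2)(g-1)$. So $w$ occurs to the power $nd-2n(g-1)$, and contributes the sign $(-1)^{kd}$. There are $n$ choices of $w$, and each unordered pair is counted twice. ∎

## References

- [Be] A. Bertram, *Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian*, Internat. J. Math. 5 (1994).
- [BLLRST] R. Beheshti, B. Lehmann, C. Lian, E. Riedl, J. Starr, S. Tanimoto, *On the asymptotic enumerativity property for Fano manifolds*, arXiv:2310.15252.
- [BP] A. Buch, R. Pandharipande, *Tevelev degrees in Gromov–Witten theory*, preprint, 2021.
- [Fi] R. Findley, *Rational curves in low degree hypersurfaces of Grassmannian varieties*, Ph.D. thesis, Stony Brook University, 2010.
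- [FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).
- [HRS] J. Harris, M. Roth, J. Starr, *Rational curves on hypersurfaces of low degree*, J. Reine Angew. Math. 571 (2004).
- [JLR] E. Jovinelly, B. Lehmann, E. Riedl, *Finding large families of rational curves through Bend-and-Break*, arXiv:2608.27696.
- [Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).
- [LP] C. Lian, R. Pandharipande, *Enumerativity of virtual Tevelev degrees*, preprint, 2021.
- [LRT] B. Lehmann, E. Riedl, S. Tanimoto, *Non-free curves on Fano varieties*, preprint, 2023.
- [Mi] H. Mishra, *Morphism spaces on low degree hypersurfaces*, arXiv:2609.20783.
- [MO] A. Marian, D. Oprea, *Virtual intersections on the Quot scheme and Vafa–Intriligator formulas*, Duke Math. J. 136 (2007).
- [MOS] R. Muñoz, G. Occhetta, L. E. Solá Conde, *Maximal disjoint Schubert cycles in rational homogeneous varieties*, Math. Nachr. 297 (2024).
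- [MS] A. Marian, S. Sinha, *A short way of counting maps to hypersurfaces in Grassmannians*, preprint, 2025.
- [OSX] R. Ontani, S. Sinha, W. Xu, *Intersection theory of Hyperquot schemes on curves*, arXiv:2512.00578.
- [RY] E. Riedl, D. Yang, *Kontsevich spaces of rational curves on Fano hypersurfaces*, J. Reine Angew. Math. 748 (2019).
- [Ta] H. Tango, *On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $Gr(n,1)$*, J. Math. Kyoto Univ. 14 (1974).
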